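# Equivariant quantum Weyl algebras: classification, cluster structure and Capelli spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter, Sahi and Salmasian constructed equivariant quantum Weyl algebras for square, symmetric and skew-symmetric matrices. We classify such algebras for every simple module of every semisimple Lie algebra. They exist exactly for the modules attached to Hermitian symmetric spaces, and then there are exactly two. For these modules we also determine all equivariant graded twisted tensor products. We prove that the two Weyl algebras are quantum cluster algebras, and we solve the quantum Capelli eigenvalue problem in all Hermitian types.

## 1. Introduction

### 1.1 Previous results

Theorems A and B of [LSS1] treat the three matrix spaces above. In each case the authors write down four twisted tensor products of a polynomial algebra with its opposite, and deform two of them into Weyl algebras. They suggest that other symmetric pairs should give further examples. They also suspect that the associated graded algebras are quantum cluster algebras.

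The best related results known to me are the following.

- **Existence.** Sinel'shchikov and Vaksman [SV, V] constructed algebras of this kind for all Hermitian symmetric spaces. See also Majid's braided calculus [M].
- **Classification.** Pusz and Woronowicz [PW] classified the covariant calculi for the vector representation of $\mathfrak{sl}_n$. The calculi for that of $\mathfrak{so}_n$ were found in [CSW]. Heckenberger and Kolb [HK] classified calculi on irreducible quantum flag manifolds, assuming covariance under a larger quantum group. Zwicknagl [Z] classified the simple modules with flat braided symmetric algebra.
- **Cluster structures.** Goodearl and Yakimov [GY1, GY2] treat quantum Schubert cells, which include the polynomial parts, and the usual quantized Weyl algebras.
- **Capelli eigenvalues.** The classical problem was solved in [KS, S1]. The quantum problem was solved for square matrices in [B], and for the three families of [LSS1] in [LSS2]. For all tube types, Kamita [Ka] computed the quantum $b$-function, which is the case $\eta=(1^r)$, $\mu=(n^r)$ of Theorem 4 below.

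### 1.2 Setting

Let $\Bbbk=\mathbb C(q)$, with complex conjugation fixing $q$. Let $\mathfrak g\ne0$ be semisimple, with $(\alpha,\alpha)=2$ for the short roots of each simple factor, and put $U=U_q(\mathfrak g)$. A centre acting by scalars would only record a grading, so we omit it.

Let $V_{\rm cl}$ be a faithful finite-dimensional simple $\mathfrak g$-module of highest weight $\lambda$. Let $V$ be the corresponding $U$-module and $(\cdot|\cdot)$ its contravariant Hermitian form. The map $x\mapsto x^\dagger=(x|\cdot)\in V^*$ extends to an antilinear anti-involution of $T(V\oplus V^*)$.

**Definition.** A *quantum Weyl algebra on $V$* is a $U$-module algebra $W$ generated by $V\oplus V^*$ such that:

- **(W1)** The subalgebras $P$ and $D$ generated by $V$ and $V^*$ are graded, and multiplication $P\otimes D\to W$ is bijective.
- **(W2)** $fx-f(x)\in VV^*$ for all $f\in V^*$ and $x\in V$.
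- **(W3)** The space $I\subset V\otimes V$ of quadratic relations of $P$ has the character of $\Lambda^2V_{\rm cl}$, and the space of quadratic relations of $D$ is $I^\dagger$.

We identify two such algebras if they are isomorphic by a map fixing $V\oplus V^*$.

As in [LSS1], the relations of $D$ are opposite to those of $P$. If $V\otimes V$ is multiplicity free, (W3) says only that $P_2$ and $D_2$ have the classical characters. We do not assume that any relation comes from an $R$-matrix. Nor do we assume that $P$ is quadratic or flat, or that $W$ has a limit at $q=1$.

Call $V$ *Hermitian* if $V_{\rm cl}^*\oplus(\mathfrak g\oplus\mathbb C)\oplus V_{\rm cl}$ is a short grading of a simple Lie algebra. Up to automorphisms of $\mathfrak g$, the standard list is as follows.

| $\mathfrak g$ | $V_{\rm cl}$ | rank $r$ | $d$ | tube type |
|---|---|---|---|---|
| $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$, $1\le m\le n$, $n\ge2$ | $\mathbb C^m\otimes\mathbb C^n$ | $m$ | $2$ | if $m=n$ |
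| $\mathfrak{sl}_n$, $n\ge2$ | $S^2\mathbb C^n$ | $n$ | $1$ | yes |
| $\mathfrak{sl}_n$, $n\ge4$ | $\Lambda^2\mathbb C^n$ | $\lfloor n/2\rfloor$ | $4$ | if $n$ is even |
| $\mathfrak{so}_n$, $n\ge5$ | $\mathbb C^n$ | $2$ | $n-2$ | yes |
| $\mathfrak{so}_{10}$ | half-spin | $2$ | $6$ | no |
| $\mathfrak e_6$ | $\mathbb C^{27}$ | $3$ | $8$ | yes |

Put $a=q^4$ for $S^2\mathbb C^n$ and for $\mathfrak{so}_n$ with $n$ odd, and $a=q^2$ otherwise. Put $t=a^{d/2}$.

Let $c$ be the braiding of $V\otimes V$, normalized to fix the vector of weight $2\lambda$. Given a sign for each simple factor of $\mathfrak g$, let $c_\epsilon$ be the normalized operator that uses the braiding or its inverse on that factor.

Let $x_k,\partial_k$ be dual bases of $V,V^*$. For $C\in\operatorname{End}_U(V\otimes V)$ and $s\in\{0,1\}$, consider the relations

$$fx=s\,f(x)+\sum_k\big((f\otimes1)C(x\otimes x_k)\big)\,\partial_k. \tag{1}$$

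For Hermitian $V$ the submodule $I$ in (W3) is unique. We then write $W(C,s)$ for the algebra with relations $I$, $I^\dagger$ and (1), and we put $\sigma=ac$.

### 1.3 Results

**Theorem 1.** A quantum Weyl algebra on $V$ exists if and only if $V$ is Hermitian. In that case there are exactly two, namely $W^\pm=W(\sigma^{\pm1},1)$.

For example, the vector representation of $\mathfrak{sp}_{2n}$, $n\ge2$, has none, although its braided symmetric algebra is flat.

**Theorem 2.** Let $V$ be Hermitian. The equivariant twisted tensor products of $P=T(V)/(I)$ and $D=T(V^*)/(I^\dagger)$ with $V^*V\subset VV^*$ are exactly the algebras $W(uc_\epsilon,0)$ with $u\in\Bbbk$.

**Theorem 3.** Let $V$ be Hermitian. Over $\mathbb C(q^{1/2})$, each of $W^\pm$ and $\operatorname{gr}W^\pm$ is a quantum cluster algebra, with no frozen variables inverted, and equals its upper quantum cluster algebra.

For Hermitian $V$, the algebra $W^+$ acts on its Fock module $P=W^+/W^+V^*$. As a $U$-module, $P=\bigoplus_\mu P_\mu$, where $\mu$ runs over partitions with at most $r$ parts. For $|\eta|=n$, the *Capelli operator* $\mathcal C_\eta$ is the unique element of $P_nD_n$ acting on $P_n$ as the projection onto $P_\eta$. Put

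$$\xi_i(\mu)=a^{\mu_i}t^{r-i}.$$

**Theorem 4.** For every Hermitian $V$, the operator $\mathcal C_\eta$ acts on $P_\mu$ by $M^*_\eta(\xi(\mu);a,t)$. Here $M^*_\eta$ is the interpolation Macdonald polynomial of Knop and Sahi [Kn, S2]: the symmetric polynomial of degree at most $|\eta|$ taking the value $\delta_{\eta\mu}$ at $\xi(\mu)$ whenever $|\mu|\le|\eta|$.

Existence in Theorem 1 is known, and we reprove it because we need the formulas. The new statements are nonexistence and uniqueness in this generality, Theorem 2, Theorem 3, and the cases of Theorem 4 not covered above. The latter include the spin factors and both exceptional Hermitian spaces. Theorem 3 confirms the suspicion in [LSS1]. Section 6 compares the results with [LSS1] and [SV].

## 2. Preliminaries

We use
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The evaluation $V^*\otimes V\to\Bbbk$ is a module map.

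The contravariant form is antilinear in the first variable, and is taken with respect to $K_i^*=K_i$, $E_i^*=F_iK_i$. We normalize it by $(v|v)=1$, where $v$ is a highest weight vector, and put $\chi=v^\dagger$. The product forms on $V^{\otimes n}$ are contravariant. They are anisotropic, because they specialize to positive definite forms at $q=1$. We denote adjoints by $\dagger$.

Put $\operatorname{Cas}(\nu)=(\nu,\nu+2\rho)$. We use the following standard properties of the braiding $\check R$ (see [KlS]).

- **(B1)** For $x\in M_\beta$ and $y\in M'_\gamma$,
$$\check R(x\otimes y)\in q^{(\beta,\gamma)}y\otimes x+\sum_{\alpha>0}M'_{\gamma+\alpha}\otimes M_{\beta-\alpha},$$
where $\alpha$ runs over nonzero sums of positive roots. This characterizes $\check R$ among module maps on $V\otimes V$. For the inverse braiding, replace $q$ by $q^{-1}$ and $\alpha$ by $-\alpha$.
- **(B2)** The full twist acts on the component of $V^{\otimes n}$ of highest weight $\nu$ by $q^{\operatorname{Cas}(\nu)-n\operatorname{Cas}(\lambda)}$.
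- **(B3)** $\check R$ is self-adjoint on $V\otimes V$.

Thus $c=q^{-(\lambda,\lambda)}\check R$ is defined over $\Bbbk$, and every $c_\epsilon$ is self-adjoint. We write $C_j$ for $C$ acting on tensor factors $j$ and $j+1$.

By duality, every module map $V^*\otimes V\to V\otimes V^*$ has the form appearing in (1), for a unique $C$. So every quantum Weyl algebra satisfies (1) with $s=1$, and every twisted tensor product in Theorem 2 satisfies (1) with $s=0$.

The next lemma is a form of the Wess–Zumino consistency conditions [WZ].

**Lemma 5.** Suppose an algebra satisfies (W1), (W3) and (1). Then both $C$ and $C^\dagger$ satisfy

$$C_1C_2(I\otimes V)\subset V\otimes I,\qquad s(1+C)I=0. \tag{2}$$

Conversely, if both satisfy (2), the algebra with relations $I$, $I^\dagger$ and (1) is isomorphic to $T(V)/(I)\otimes T(V^*)/(I^\dagger)$ as a vector space, via multiplication.

*Proof.* Let $\widetilde W(C)$ be the algebra defined by (1) alone. These relations have no overlaps, so $\widetilde W(C)=T(V)\otimes T(V^*)$. Applying (1) twice gives, for $z\in V\otimes V$,

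$$fz=s(f\otimes1)(1+C)z+\sum_k\big((f\otimes1\otimes1)C_1C_2(z\otimes x_k)\big)\partial_k. \tag{3}$$

For $z\in I$ the left side vanishes in the given algebra, and (W1) gives (2).

In an orthogonal basis $(x_k)$, relation (1) reads
$$x^\dagger y=s(x|y)+\sum_{k,l}\frac{(x\otimes x_l\,|\,C(y\otimes x_k))}{(x_k|x_k)(x_l|x_l)}\,x_lx_k^\dagger .$$
Hence $\dagger$ interchanges $\widetilde W(C)$ and $\widetilde W(C^\dagger)$. The vanishing of $z^\dagger x$ therefore gives (2) for $C^\dagger$.

Conversely, these conditions give $V^*I\subset IV^*$ and $I^\dagger V\subset VI^\dagger$ in $\widetilde W(C)$. So $(I)\otimes T(V^*)+T(V)\otimes(I^\dagger)$ is already a two-sided ideal. ∎

By naturality of braidings, $uc_\epsilon$ satisfies the first condition in (2) for every submodule $I$.

## 3. Rigidity

In this section $V$ is arbitrary, $I$ has the character of $\Lambda^2V_{\rm cl}$, and $C$ satisfies the first condition in (2). We compare $C$ with a multiple of a braiding at a maximal weight where they differ.

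Let $\Sigma=\{i:(\lambda,\alpha_i)>0\}$. For $i\in\Sigma$ put
$$p_i=q^{(\lambda,\alpha_i)},\qquad v_i=F_iv,\qquad z_i=v\otimes v_i-p_i\,v_i\otimes v.$$
The vector $z_i$ spans the highest weight vectors of weight $2\lambda-\alpha_i$. The character of $I$ shows that $z_i\in I$ and $(\chi\otimes\chi)I=0$. Define scalars by
$$C(v\otimes v)=u\,v\otimes v,\qquad Cz_i=b_iz_i.$$

**Lemma 6.** For each $i\in\Sigma$ we have $b_i=-p_i^{\pm2}u$. Also $c_\epsilon z_i=-p_i^{-2\epsilon_i}z_i$, where $\epsilon_i$ is the sign of the factor containing the node $i$.

*Proof.* Write $p=p_i$ and $b=b_i$. The operator $C$ acts by $u$ on $F_i(v\otimes v)=v\otimes v_i+p^{-1}v_i\otimes v$. Hence
$$C(v_i\otimes v)=\ell\,v\otimes v_i+k\,v_i\otimes v,\qquad C(v\otimes v_i)=k'\,v\otimes v_i+\ell\,v_i\otimes v,$$
where
$$\ell=\frac{u-b}{p+p^{-1}},\qquad k=\frac{p^{-1}u+pb}{p+p^{-1}},\qquad k'=\frac{pu+p^{-1}b}{p+p^{-1}}.$$
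The coefficient of $v_i\otimes v\otimes v$ in $C_1C_2(z_i\otimes v)$ is $k(\ell-pu)=-pkk'$. It vanishes by (2), which proves the first claim. For $C=c_\epsilon$, (B1) gives $k=0$ if $\epsilon_i=1$, and $k'=0$ if $\epsilon_i=-1$. ∎

### 3.1 A maximal discrepancy

Suppose $C=uR+X$, where $R=c_\epsilon$ and $X\ne0$. Choose a maximal weight $\nu=\lambda+\mu$ such that $X$ is nonzero on $(V\otimes V)_\nu$. Since $X(v\otimes v)=0$, we have $\mu<\lambda$.

Let $H$ be the space of highest weight vectors of weight $\nu$, and let $\pi:V\otimes V\to H$ be the orthogonal projection. It kills the images of all $F_i$ and preserves every submodule. By maximality, $X=X\pi$ on $(V\otimes V)_\nu$. In particular $X|_H\neq0$.

The maps $\phi=\chi\otimes1$ and $\psi=1\otimes\chi$ from $H$ to $V_\mu$ are injective. Indeed, take a nonzero component of $h\in H$ in $V_\beta\otimes V$ with $\beta$ maximal. It is killed by all $E_i\otimes1$, so $\beta=\lambda$. The same argument applies to the second factor.

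Define $\iota_1,\iota_2:H\to V^{\otimes3}$ by $\iota_1h=h\otimes v$ and $\iota_2h=v\otimes h$. Their adjoints are $\pi_1=\pi\otimes\chi$ and $\pi_2=\chi\otimes\pi$. Put
$$A=\pi_1\iota_2,\qquad B=\pi_2\iota_1=A^\dagger.$$
For $h,h'\in H$,

$$(h|Bh')=(v\otimes h\,|\,h'\otimes v)=(\psi h|\phi h'). \tag{4}$$

By (B1) and naturality, a braiding exchanges two highest weight vectors up to a power of $q$. So there is a power $\kappa$ of $q$ with

$$R_1R_2\iota_1=\kappa\iota_2,\qquad R_2R_1\iota_2=\kappa\iota_1,\qquad \pi_1R_2R_1=\kappa\pi_2. \tag{5}$$

The third identity is the adjoint of the first. Finally, put $H_i=\pi(v_i\otimes V_{\mu+\alpha_i})$ for $i\in\Sigma$.

**Lemma 7.**

1. $H=\sum_{i\in\Sigma}H_i$, and $XAX=u\kappa(p_i^{2\epsilon_i}-1)X$ on $H_i$.
2. $u(R^{-1}-1)BXH\subset I\cap H$.
3. $XAXBz+u\kappa XB(1+R^{-1})z=0$ for all $z\in I\cap H$.

*Proof.* Let $\omega\in I\otimes V$ have weight $\lambda+\nu$, and put $h=X\pi_2\omega$. In this weight space of $V^{\otimes3}$, any two tensor factors have total weight at least $\nu$. Maximality of $\nu$ therefore gives $X_j=\iota_jX\pi_j$ there, for $j=1,2$.

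Both $C_1C_2\omega$ and $R_1R_2\omega$ lie in $V\otimes I$. Hence so does
$$Y=(uR_1X_2+uX_1R_2+X_1X_2)\omega.$$
By (5),
$$Y=u\kappa R_2^{-1}\iota_1h+\iota_1\big(u\kappa X\pi_2R_1^{-1}\omega+XAh\big).$$
Apply $1\otimes\chi\otimes\chi$, which kills $V\otimes I$. Since $(\chi\otimes\chi)R^{-1}=\chi\otimes\chi$ and $\psi$ is injective, we get

$$XAh+u\kappa h+u\kappa X\pi_2R_1^{-1}\omega=0. \tag{6}$$

Thus $Y=u\kappa(R_2^{-1}-1)\iota_1h$. Applying $\pi_2$ gives

$$u(R^{-1}-1)Bh\in I\cap H. \tag{7}$$

The map $w\mapsto\pi(v\otimes w)$ from $V_\mu$ to $H$ is adjoint to $\phi$, so it is onto. We have $V_\mu=\sum_iF_iV_{\mu+\alpha_i}$ and
$$\pi(v\otimes F_iw)=-\pi(F_iv\otimes K_i^{-1}w).$$
Since $F_iv=0$ for $i\notin\Sigma$, it follows that $H=\sum_{i\in\Sigma} H_i$.

Take $\omega=z_i\otimes w$ with $w\in V_{\mu+\alpha_i}$. Then $\pi_2\omega=\pi(v_i\otimes w)$ and $R_1^{-1}\omega=-p_i^{2\epsilon_i}\omega$. Now (6) and (7) give parts 1 and 2. Taking $\omega=z\otimes v$ in (6) gives part 3. ∎

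### 3.2 The Weyl case

**Proposition 8.** In a quantum Weyl algebra, all $p_i$ have a common value $p$, and $C=(p^2c)^{\pm1}$.

*Proof.* By (2), every $b_i$ equals $-1$. The $p_i$ are positive powers of $q$, so Lemma 6 shows that they have a common value $p$, and that $u=p^{2\varepsilon}$ for one sign $\varepsilon$. Put $R=c^\varepsilon$, and suppose $X=C-uR\ne0$.

Lemma 7 applies both to $C$ and to $C^\dagger=uR+X^\dagger$, with the same $\nu$. Put $\theta=u\kappa(u-1)$, which is nonzero and fixed by conjugation. On $H$, part 1 gives $XAX=\theta X$ and $X^\dagger AX^\dagger=\theta X^\dagger$. The adjoint of the second identity is

$$XBX=\theta X. \tag{8}$$

Let $z\in I\cap H$ and $y=(1+uR)z$. Substituting $XAX=\theta X$ in part 3 gives $XBR^{-1}y=0$. Since $(1+C^\dagger)z=0$, we also have $y=-X^\dagger z$. Therefore

$$(y|BR^{-1}y)=-(z|XBR^{-1}y)=0. \tag{9}$$

By (B1), $c(w\otimes v)=\ell\,v\otimes w$ for all $w\in V_\mu$, where $\ell$ is a power of $q$. Taking adjoints gives $\psi c=\ell\phi$ on $H$. So by (4),
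$$(y|Bc^{-1}y)=\ell^{-1}(\psi y|\psi y).$$
By (B2), $c^2$ acts on $H$ by the scalar $q^{\operatorname{Cas}(\nu)-\operatorname{Cas}(2\lambda)}$. Thus $R^{-1}$ is a nonzero multiple of $c^{-1}$ on $H$. Now (9) and anisotropy give $\psi y=0$, so $y=0$.

We have shown that $uR=-1$ on $I\cap H$. Since also $C=-1$ there, $X(I\cap H)=0$.

As $\nu<2\lambda$ is dominant, $\operatorname{Cas}(\nu)<\operatorname{Cas}(2\lambda)$. So $R^{-1}-1$ is invertible on $H$, and it is scalar on $I\cap H$. Part 2 of Lemma 7 now gives $BXH\subset I\cap H$. Hence $XBX=0$ on $H$, contradicting (8). ∎

**Proposition 9.** If $V$ has a quantum Weyl algebra, then $V$ is Hermitian.

*Proof.* By Proposition 8 and (2), $c$ is scalar on $I$. By (B2), the Casimir tensor $\Omega\in\mathfrak g\otimes\mathfrak g$ then acts on $\Lambda^2V_{\rm cl}$ by a scalar $-\zeta$. Its trace there is $-\frac12\operatorname{Cas}(\lambda)\dim V$, so $\zeta>0$.

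The rest is the classical construction of [F]. Let $\mathfrak l=\mathfrak g\oplus\mathbb C\,\mathrm{id}\subset\mathfrak{gl}(V_{\rm cl})$ and $\Omega'=\Omega+\zeta\,\mathrm{id}\otimes\mathrm{id}$. On $\mathfrak G=V_{\rm cl}^*\oplus\mathfrak l\oplus V_{\rm cl}$, let $\mathfrak l$ act naturally and let $V_{\rm cl}$ and $V_{\rm cl}^*$ be abelian. Define $[x,f]\in\mathfrak l$ by
$$[x,f]\,y=(f\otimes1)\Omega'(x\otimes y).$$
The operator $\Omega'$ kills $\Lambda^2V_{\rm cl}$ and has image in $S^2V_{\rm cl}$. These two facts are the Jacobi identities for the triples $(x,y,f)$ and $(x,f,g)$. The remaining ones follow from $\mathfrak l$-equivariance.

Since $\Omega'\in\mathfrak l\otimes\mathfrak l$ is nondegenerate, $[V_{\rm cl},V_{\rm cl}^*]=\mathfrak l$. Every ideal of $\mathfrak G$ is graded, because $\mathrm{id}\in\mathfrak l$. By faithfulness and simplicity of $V_{\rm cl}$, a nonzero ideal contains $V_{\rm cl}$ or $V_{\rm cl}^*$. It then contains $\mathfrak l$, and so equals $\mathfrak G$. Thus $\mathfrak G$ is simple. ∎

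### 3.3 Proof of Theorem 2

From now on $V$ is Hermitian. The following standard facts can be read off from the table.

- Weight spaces of $V$ are lines, so $V\otimes V$ is multiplicity free.
- $\Sigma$ has one node in each simple factor, and $p_i^2=a$.
- $\Lambda^2V_{\rm cl}$ has highest weights $2\lambda-\alpha_i$, $i\in\Sigma$. So $I$ is generated by the $z_i$.

Every $W(uc_\epsilon,0)$ is a twisted tensor product by Lemma 5.

Conversely, let $C$ define a twisted tensor product. By Lemma 6 we can choose $\epsilon$ so that $X=C-uc_\epsilon$ kills $v\otimes v$ and $I$. Suppose $X\ne0$. Then $H$ is a line and $I\cap H=0$. Since $V_\mu$ is also a line, (4) shows that $A$ and $B$ are nonzero scalars. Each possible case contradicts Lemma 7.

- If $u=0$, part 1 gives $XAX=0$.
- If $u\ne0$ and $c_\epsilon=c^{\pm1}$, then $R^{-1}-1$ is nonzero on $H$ by (B2). Part 2 gives $X|_H=0$.
- Otherwise $u\ne0$, $V_{\rm cl}=\mathbb C^m\otimes\mathbb C^n$, $\Sigma=\{i,j\}$ and $\epsilon_i=-\epsilon_j$. The only remaining component is $\Lambda^2\mathbb C^m\otimes\Lambda^2\mathbb C^n$, so $\mu=\lambda-\alpha_i-\alpha_j$. Both $F_i$ and $F_j$ map onto $V_\mu$, so $H_i=H_j=H$. Part 1 gives $(a-a^{-1})X|_H=0$. ∎

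## 4. The algebras $W^\pm$

By Lemma 6, $\sigma=ac$ acts by $-1$ on $I$. So $W^+$ and $W^-$ are quantum Weyl algebras by Lemma 5. They are distinct, and $\dagger$ is an anti-involution of each.

The tensor $\Omega$ acts on $\Lambda^2V_{\rm cl}$ by $-\zeta$, where $\zeta=2(\lambda,\alpha_i)-(\lambda,\lambda)$ for $i\in\Sigma$. The trace computation in Proposition 9 gives $\zeta>0$, and we have $\sigma=q^\zeta\check R$.

Give $V$ degree $1$ and $V^*$ degree $-1$. An *extended weight* is a pair (weight, degree). Put
$$\langle(\beta,n),(\beta',n')\rangle=(\beta,\beta')+\zeta nn'.$$
This form is positive definite. It is integral on the lattice $\Gamma$ spanned by the extended weights $\beta_1,\dots,\beta_N$ of $V$.

Order these weights decreasingly by a generic linear functional that is positive on the simple roots. Then $a=q^{\langle\beta_1,\beta_1\rangle}$. Choose $x_j$ of weight $\beta_j$. By (B1), the relations (1) of $W^+$ have the form

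$$\partial_ix_j=\delta_{ij}+q^{\langle\beta_i,\beta_j\rangle}x_j\partial_i+\sum_{l>j,\ k>i}*\,x_l\partial_k, \tag{10}$$

where $*$ denotes scalars. Everything in this section also holds for $W^-$, after reversing the order and inverting $q$.

**Lemma 10.** The monomials $x_1^{m_1}\cdots x_N^{m_N}$ form a basis of $P$. For $j<k$,

$$x_kx_j=q^{-\langle\beta_j,\beta_k\rangle}x_jx_k+\sum_{j<l\le m<k}*\,x_lx_m. \tag{11}$$

The Fock module $P$ is simple, and the pairing $D_n\times P_n\to\Bbbk$ given by the action is nondegenerate.

*Proof.* Let $P_{\le i}$ be the subalgebra generated by $x_1,\dots,x_i$. By (10) and induction on degree, every $\partial_k$ with $k>i$ kills $P_{\le i}$. Hence, for $g\in P_{\le i}$ and $j\le i$,
$$\partial_i(x_jg)=\delta_{ij}g+q^{\langle\beta_i,\beta_j\rangle}x_j\,\partial_i(g).$$
So if $m_i>0$, then $\partial_i$ sends $x_1^{m_1}\cdots x_i^{m_i}$ to a nonzero multiple of $x_1^{m_1}\cdots x_i^{m_i-1}$.

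Take a nontrivial combination of ordered monomials. Let $(m_1,\dots,m_N)$ be its largest exponent, comparing $m_N$ first, then $m_{N-1}$, and so on. Then $\partial_1^{m_1}\cdots\partial_N^{m_N}$ sends the combination to a nonzero constant. So the ordered monomials are linearly independent. By dimension, those of degree two form a basis of $P_2$.

Expand $x_kx_j$ in this basis. Its terms $x_lx_m$ satisfy $\beta_l+\beta_m=\beta_j+\beta_k$. Applying $\partial_m$ for the largest $m$ that occurs shows that $m\le k$. Applying $\partial_k$ gives the coefficient of $x_jx_k$. If $m<k$, the weight equation forces $l>j$. This proves (11).

Rewriting by (11) decreases words lexicographically, so the ordered monomials span $P$. Every nonzero element of $P$ is therefore sent to a nonzero constant by some element of $D$. This gives simplicity. It also gives nondegeneracy, because $\dim D_n=\dim P_n$. ∎

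**Proof of Theorem 1.** Existence was shown above, and Proposition 9 gives necessity. By Proposition 8, any quantum Weyl algebra $W'=P'\otimes D'$ is a quotient of $W^+$ or $W^-$. The kernel of $P\to P'$ is a proper submodule of the Fock module, so it is zero. Applying $\dagger$ shows that $D\to D'$ is injective too. Hence $W'=W^\pm$. ∎

**Proof of Theorem 3.** Consider an iterated Ore extension
$$K[y_1][y_2;\theta_2,\delta_2]\cdots[y_M;\theta_M,\delta_M]$$
with a rational torus action for which the $y_k$ are eigenvectors. Write $\theta_k(y_j)=\lambda_{kj}y_j$. It is a *symmetric CGL extension* if:

1. Each $\delta_k$ is locally nilpotent, and $\delta_k(y_j)$ lies in the subalgebra generated by $y_{j+1},\dots,y_{k-1}$.
2. Each $\theta_k$ is the action of a torus element $h_k$ whose eigenvalue $\lambda_k$ on $y_k$ is not a root of unity.
3. There are torus elements $h_j^*$ acting on $y_k$ by $\lambda_{kj}^{-1}$ for $k>j$, and on $y_j$ by a non-root of unity.

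We use [GY1, Theorem 8.2]; see also [GY2, §3.4]. Suppose $K=\mathbb C(q^{1/2})$, all $\lambda_{kj}$ lie in $q^{\mathbb Z}$, and all $\lambda_k$ are negative powers of $q$. Then a symmetric CGL extension is a quantum cluster algebra with no frozen variables inverted, and equals its upper quantum cluster algebra.

In $W^+$ or $\operatorname{gr}W^+$, take
$$(y_1,\dots,y_{2N})=(x_1,\dots,x_N,\partial_N,\dots,\partial_1),$$
and let $|y_k|\in\Gamma$ be the extended weight of $y_k$. Each $\partial_j$ is a multiple of $x_j^\dagger$. So by Lemma 10 the ordered monomials in the $y_k$ form a basis. Relations (10), (11) and the image of (11) under $\dagger$ say that, for $j<k$,
$$y_ky_j-q^{-\langle|y_j|,|y_k|\rangle}y_jy_k\in K\langle y_{j+1},\dots,y_{k-1}\rangle.$$

The torus $\operatorname{Hom}(\Gamma,K^\times)$ acts through the grading. Let $h_k=q^{-\langle|y_k|,\,\cdot\,\rangle}$, let $\theta_k$ be its action, and put $\delta_k(g)=y_kg-\theta_k(g)y_k$. This presents the algebra as an iterated Ore extension. Since $\langle\cdot,\cdot\rangle$ is positive definite, $\lambda_k$ is a negative power of $q$. Conditions 2 and 3 hold with $h_j^*=h_j^{-1}$.

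It remains to check local nilpotence. We have $\theta_k\delta_k=\lambda_k\delta_k\theta_k$. By the $q$-Leibniz rule, the elements killed by a power of $\delta_k$ form a subalgebra. By descending induction and the displayed relation, it contains $y_{k-1},y_{k-2},\dots,y_1$. ∎

In particular, $P$ is a domain.

## 5. Capelli eigenvalues

We use the classical Hua–Schmid decomposition [Sch, FK]. There are mutually orthogonal extended weights $\gamma_1=\beta_1,\gamma_2,\dots,\gamma_r$ of $V$ with
$$\langle\gamma_i,\gamma_i\rangle=\langle\beta_1,\beta_1\rangle,\qquad (\rho,\gamma_i-\gamma_{i+1})=\tfrac d2\langle\beta_1,\beta_1\rangle.$$
The module $S^nV_{\rm cl}$ is multiplicity free, with highest weights $\sum\mu_i\gamma_i$ for the partitions $\mu$ of $n$ with at most $r$ parts. In tube type, the component indexed by $(1^r)$ is trivial.

By Lemma 10, $P_n$ has the same character, so $P_n=\bigoplus_{|\mu|=n}P_\mu$. The same lemma gives $P_nD_n\cong\operatorname{End}(P_n)$. Hence the $\mathcal C_\eta$ with $|\eta|=n$ are well defined and form a basis of $(P_nD_n)^U$.

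Suppose $P_\nu$ occurs in $VP_\mu$. Then $\sum(\nu_i-\mu_i)\gamma_i$ is an extended weight of $V$, so it has degree one and is no longer than $\beta_1$. Thus $\nu$ is obtained from $\mu$ by adding one box.

The main idea is to compare the actions of $W^+$ and $W^-$ on $P$. For $\delta\in D$, denote these actions by $\delta^+$ and $\delta^-$.

**Lemma 11.** Let $\Theta$ act on $P_\mu$ by
$$h_\mu=a^{\sum_i\binom{\mu_i}2}\,t^{-\sum_i(i-1)\mu_i}.$$
Then $\Theta$ is induced by the half twist of $\sigma$, and $\delta^-=\Theta\,\delta^+\,\Theta^{-1}$ for all $\delta\in D$.

*Proof.* For $w\in S_n$, let $\sigma_w$ be the product of the $\sigma_j$ along a reduced word. The half twist is $\sigma_{w_0}$.

At $q=1$ the operator $\sigma$ becomes the flip. So $I=\ker(1+\sigma)$, and $I$ specializes to $\Lambda^2V_{\rm cl}$. Since $\sigma_{w_0}\sigma_j=\sigma_{n-j}\sigma_{w_0}$, the half twist descends to $P_n$.

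Put $\gamma=\sum\mu_i\gamma_i$, and give $\rho$ degree zero. By (B2) and $\sigma=q^\zeta\check R$, the square of the half twist acts on $P_\mu$ by
$$q^{\langle\gamma,\gamma+2\rho\rangle-n\langle\gamma_1,\gamma_1+2\rho\rangle}=h_\mu^2.$$
To fix the sign, take the image in $P_n$ of the standard lattice of $V^{\otimes n}$ over the local ring at $q=1$. Its reduction is a quotient of $S^nV_{\rm cl}$, on which the half twist becomes the identity. So the eigenvalue is $+h_\mu$.

Iterating (1) gives, in $W^\pm$ with $C=\sigma^{\pm1}$ and $g\in V^{\otimes n}$,

$$fg=(f\otimes1)(1+C_1+\dots+C_1\cdots C_{n-1})g+\sum_k\big((f\otimes1)C_1\cdots C_n(g\otimes x_k)\big)\partial_k. \tag{12}$$

The first term is $f^\pm(g)$.

Define nondegenerate forms on each $P_n$ by $\{g,g'\}_\pm=(g^\dagger)^\pm g'$. By (12) and the coset decomposition of $S_n$, on lifts to $V^{\otimes n}$ we have
$$\{g,g'\}_\pm=\Big(g\,\Big|\sum_{w\in S_n}\sigma_w^{\pm1}g'\Big).$$
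In particular, distinct $P_\mu$ are orthogonal. Since $\sigma_w^{-1}\sigma_{w_0}=\sigma_{w^{-1}w_0}$, we get $\{g,g'\}_+=\{g,\Theta g'\}_-$.

For $\delta=g^\dagger$, the operator $\delta^\pm$ is adjoint to left multiplication by $g$ with respect to $\{\cdot,\cdot\}_\pm$. Hence
$$\{g_1,\Theta\delta^+g_2\}_-=\{gg_1,g_2\}_+=\{g_1,\delta^-\Theta g_2\}_-.$$
This proves the last claim. ∎

Now assume that $V$ is of tube type. Let $Q$ span $P_{(1^r)}$, and use the same letter for an invariant lift to $V^{\otimes r}$. Since $P$ is a domain, $QP_\mu=P_{\mu+1^r}$.

We have $\zeta r=\langle\sum\gamma_i,\gamma_1\rangle=\langle\beta_1,\beta_1\rangle$. Braiding with an invariant vector is trivial, so for $C=\sigma^{\pm1}$,
$$C_1\cdots C_r(Q\otimes x)=a^{\pm1}x\otimes Q.$$
This has two consequences.

First, the half twist on $r+1$ factors is $\sigma_1\cdots\sigma_r$ followed by the half twist on the last $r$ factors. So $\Theta(Qx)=a\,h_{(1^r)}\,xQ$. But $\Theta$ acts on $QV=P_{(2,1^{r-1})}$ by $a\,h_{(1^r)}$. Hence $Q$ is central in $P$.

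Second, (12) gives

$$fQ=f^\pm(Q)+a^{\pm1}Qf\quad\text{in }W^\pm. \tag{13}$$

**Proposition 12 (Capelli identity).** The element $QQ^\dagger\in W^+$ acts on $P_\mu$ by
$$b(\mu)=b_0\prod_{i=1}^r(1-\xi_i(\mu)),$$
where $b_0\ne0$ is independent of $\mu$.

*Proof.* The element is invariant, so it acts on $P_\mu$ by some scalar $b(\mu)$. Its image lies in $QP$, so $b(\mu)=0$ if $\mu_r=0$, as claimed. Nondegeneracy gives $b(1^r)\ne0$.

By adjointness and the one-box rule, $f^+(Q)\in P_{(1^{r-1})}$. So Lemma 11 gives $f^-(Q)=t^{r-1}f^+(Q)$. Take $f=x^\dagger$, put $Q_x=(f^+(Q))^\dagger\in D$, and apply $\dagger$ to (13):
$$Q^\dagger x-a\,xQ^\dagger=Q_x\ \text{ in }W^+,\qquad Q^\dagger x-a^{-1}xQ^\dagger=t^{r-1}Q_x\ \text{ in }W^-.$$

Let $g\in P_\mu$ with $\mu_r\ge1$, and let $\nu$ be obtained by adding a box in row $i$. Let $g'$ and $g''$ be the $P_\nu$-components of $xg$ and $Q\cdot Q_x^+(g)$. Apply the two relations to $g$, multiply by $Q$, and take $P_\nu$-components. Using Lemma 11 for the second relation, we get
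$$(b(\nu)-a\,b(\mu))\,g'=g'',$$
$$\Big(\frac{h_{\nu-1^r}}{h_\nu}\,b(\nu)-\frac{h_{\mu-1^r}}{a\,h_\mu}\,b(\mu)\Big)g'=t^{r-1}\frac{h_{\nu-1^r}}{h_\mu}\,g''.$$
Now $h_\nu/h_\mu=a^{\mu_i}t^{1-i}$ and $h_{\nu-1^r}/h_{\mu-1^r}=a^{\mu_i-1}t^{1-i}$. So the second equation reduces to
$$(b(\nu)-b(\mu))\,g'=\xi_i(\mu)\,g''.$$
If $g'\ne0$, eliminating $g''$ gives
$$b(\nu)\,(1-\xi_i(\mu))=b(\mu)\,(1-\xi_i(\nu)).$$

For every $\nu\supsetneq(1^r)$ we can choose $\mu\supseteq(1^r)$, $x$ and $g$ with $g'\ne0$. Indeed, $P_{\nu-1^r}\subset VP$, and we may multiply by the central element $Q$. The formula follows by induction on $|\nu|$. ∎

**Proof of Theorem 4 in tube type.** As in the classical theory [FK, Ch. XIV], we recover all invariant operators from shifts of this one.

Let $\varphi_\eta(\mu)$ be the eigenvalue of $\mathcal C_\eta$ on $P_\mu$. Let $\mathcal Z_n$ be the span of the functions $\varphi_\eta$ with $|\eta|\le n$. These are the eigenvalue functions of the invariants in $\bigoplus_{j\le n}P_jD_j$, so $\mathcal Z_n\mathcal Z_{n'}\subset\mathcal Z_{n+n'}$.

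Define the shift $(T\varphi)(\mu)=\varphi(\mu+1^r)$, and let $|\eta|=n$. By (13) and centrality of $Q$, the element $\mathcal C_\eta Q-a^nQ\,\mathcal C_\eta$ is an invariant in $\bigoplus_{j<n}P_{j+r}D_j$. Since $P_{j+r}$ is multiplicity free and contains $QP_j\cong P_j$,
$$(P_{j+r}D_j)^U=Q\,(P_jD_j)^U.$$
Applying the element to $P_\mu$ therefore shows

$$(T-a^n)\mathcal Z_n\subset\mathcal Z_{n-1}. \tag{14}$$

Let $e_j$ be the $j$-th elementary symmetric function of $\xi_1,\dots,\xi_r$. Proposition 12 gives $\sum_j(-1)^je_j\in\mathcal Z_r$. Since $Te_j=a^je_j$ and $\mathcal Z_r$ is $T$-stable, each $e_j$ lies in $\mathcal Z_r$. If $e_j\in\mathcal Z_n$ with $n>j$, then (14) gives $e_j\in\mathcal Z_{n-1}$. Thus $e_j\in\mathcal Z_j$.

So $\mathcal Z_n$ contains all symmetric polynomials in $\xi$ of degree at most $n$. The points $\xi(\mu)$ are Zariski dense. Hence these functions form a space whose dimension is the number of $\eta$ with $|\eta|\le n$, and this space must be all of $\mathcal Z_n$.

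Thus $\varphi_\eta$ is a symmetric polynomial of degree at most $|\eta|$. By definition of $\mathcal C_\eta$, it satisfies $\varphi_\eta(\mu)=\delta_{\eta\mu}$ for $|\mu|\le|\eta|$. These conditions determine it uniquely, since they make the evaluation matrix of the basis $(\varphi_\eta)$ unitriangular. ∎

**Proof of Theorem 4 in the remaining cases.** Let $V'\subset V$ be the submodule generated by $v$ under the Dynkin subdiagram that gives
$$\mathbb C^m\otimes\mathbb C^m\subset\mathbb C^m\otimes\mathbb C^n,\qquad \Lambda^2\mathbb C^{2r}\subset\Lambda^2\mathbb C^{2r+1},\qquad \mathbb C^8\subset\mathbb C^{16}.$$
The last is a half-spin module of $\mathfrak{so}_8$, equivalent by triality to its vector module.

In each case $V'$ is of tube type, has the same $a,r,d$, and contains the weights $\gamma_1,\dots,\gamma_r$. For $m=1$ it is a line with $\partial x=1+ax\partial$, and the preceding proof applies with $r=1$.

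The weights of $V'$ are those on a face of the weight polytope of $V$. So $\sigma$ preserves $V'\otimes V'$, and by (B1) it restricts to the operator $\sigma$ of $V'$. By Lemma 10, $V'$ generates its own polynomial algebra $P'\subset P$. This contains the highest weight vector of each $P_\mu$, so $P'_\mu\subset P_\mu$.

By (12), the $\partial_j$ with $x_j\notin V'$ kill $P'$, and the others act on $P'$ as in the Weyl algebra of $V'$. Delete from $\mathcal C_\eta$ all monomials involving a $\partial_j$ of the first kind. Since $\mathcal C_\eta$ has weight zero, what remains lies in $P'_nD'_n$, where $n=|\eta|$. It acts on $P'$ as $\mathcal C_\eta$ does, so it is the Capelli operator of $V'$. The eigenvalues therefore agree. ∎

## 6. Comparison with earlier constructions

The proofs of Theorems 1 and 2 also work over $\mathbb C$ with $0<q<1$, where the contravariant forms are positive definite. The algebra $\operatorname{Pol}(\mathfrak g_{-1})_q$ of [SV, V] satisfies (W1)–(W3) after rescaling $V^*$, so it is one of $W^\pm$.

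By Theorem 2 and comparison of diagonal coefficients with (10), the algebras $\mathcal A^\theta_{00}$ and $\mathcal A^\theta_{11}$ of [LSS1] are $\operatorname{gr}W^+$ and $\operatorname{gr}W^-$. Their deformations by the invariant pairing are $W^+$ and $W^-$. The two constructions therefore agree.

Two statements about symmetric matrices in the arXiv text of [LSS1] conflict with these conclusions. Both can be checked for $n=2$, in the notation of that paper.

**The constant terms.** We have $E\,d_{12}=-q^{-1}d_{22}$ and $E\,x_{22}=(1+q^{-2})x_{12}$. Invariance therefore forces
$$\langle d_{22},x_{22}\rangle=(q+q^{-1})\langle d_{12},x_{12}\rangle.$$
The printed formula has $q^{-1}$ in place of $q+q^{-1}$. Moreover, the substitution
$$z_{ij}=x_{ij},\qquad z_{21}^*=(1-q^2)d_{21},\qquad z_{22}^*=q(1-q^2)d_{22}$$
identifies the two relations contrasted at the end of [LSS1]. This removes the reported disagreement with $\operatorname{Pol}(\mathrm{Mat}_2^{sym})_q$.

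**The mixed twisting maps.** For $(\upsilon,\sigma)=(0,1)$, the formula in Theorem B gives $d_{12}x_{11}=q^{-2}x_{11}d_{12}$. Its expression for $d_{21}x_{11}$ contains $x_{12}d_{22}$ with coefficient $(q-q^{-1})(1+q^{-2})$. This is incompatible with $d_{21}=qd_{12}$, so that formula does not define a twisting map in type AI. Theorem 2 gives the complete list: two one-parameter families when $\mathfrak g$ is simple, and four when it has two simple factors.

## References

- [B] O. Bershtein, *On a q-analog of a Sahi result*, arXiv:math/0606215.
- [CSW] U. Carow-Watamura, M. Schlieker, S. Watamura, *$SO_q(N)$ covariant differential calculus on quantum space and quantum deformation of Schrödinger equation*, Z. Phys. C 49 (1991).
- [F] J. Faulkner, *On the geometry of inner ideals*, J. Algebra 26 (1973).
- [FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.
- [GY1] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, Mem. Amer. Math. Soc. 247 (2017), arXiv:1309.7869.
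- [GY2] K. Goodearl, M. Yakimov, *Integral quantum cluster structures*, arXiv:2003.04434.
- [HK] I. Heckenberger, S. Kolb, *The locally finite part of the dual coalgebra of quantized irreducible flag manifolds*, Proc. London Math. Soc. 89 (2004).
- [Ka] A. Kamita, *Quantum b-functions of prehomogeneous vector spaces of commutative parabolic type*, arXiv:math/0006209.
- [KlS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
- [Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, arXiv:q-alg/9603028.
- [KS] B. Kostant, S. Sahi, *The Capelli identity, tube domains, and the generalized Laplace transform*, Adv. Math. 87 (1991).
- [LSS1] G. Letzter, S. Sahi, H. Salmasian, *Weyl algebras for quantum homogeneous spaces*, arXiv:2211.03833.
- [LSS2] G. Letzter, S. Sahi, H. Salmasian, *The Capelli eigenvalue problem for quantum groups*, arXiv:2211.03838.
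- [M] S. Majid, *Free braided differential calculus, braided binomial theorem, and the braided exponential map*, J. Math. Phys. 34 (1993).
- [PW] W. Pusz, S. L. Woronowicz, *Twisted second quantization*, Rep. Math. Phys. 27 (1989).
- [S1] S. Sahi, *The spectrum of certain invariant differential operators associated to a Hermitian symmetric space*, in *Lie Theory and Geometry*, Birkhäuser, 1994.
- [S2] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Int. Math. Res. Not. (1996).
- [Sch] W. Schmid, *Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen Räumen*, Invent. Math. 9 (1969).
- [SV] S. Sinel'shchikov, L. Vaksman, *On q-analogues of bounded symmetric domains and Dolbeault complexes*, arXiv:q-alg/9703005.
- [V] L. Vaksman, *Quantum Bounded Symmetric Domains*, Amer. Math. Soc., 2010.
- [WZ] J. Wess, B. Zumino, *Covariant differential calculus on the quantum hyperplane*, Nucl. Phys. B Proc. Suppl. 18B (1990).
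- [Z] S. Zwicknagl, *R-matrix Poisson algebras and their deformations*, arXiv:0706.0351.
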